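# Randomized half-turn photoluminescence imaging for calibration-free positioning of single quantum emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a wide-field photoluminescence imaging method that locates quantum emitters relative to alignment marks and removes the static errors of the microscope without measuring them. The sample carries a lattice of marks and is imaged at random translations, in two orientations related by a 180° turn. For emitters and marks with twofold symmetry, we prove that distortion, aberrations, chromatic offsets and fitting bias cancel in the mean, whatever their dependence on position. A systematic error of root-mean-square (RMS) size $B$ becomes a random error $B/\sqrt K$ after $K$ frames, which is optimal in the worst case. With the emitter brightness reported by Liu *et al.* and $B=10$ nm, the RMS error is below 2.5 nm for 1 s of exposure and below 1 nm for 16 s. These bounds include the optical systematic errors, which the 4.5 nm uncertainty of Liu *et al.* does not. The results are theoretical; we report no experiment or simulation.

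## I. Introduction

A self-assembled quantum dot (QD) must be located before a cavity or waveguide can be written around it. Photoluminescence imaging does this for many QDs at once, by recording their emission together with light reflected from alignment marks [1]. Liu *et al.* [2] placed a high numerical aperture objective inside the cryostat and obtained a QD-to-mark uncertainty of about 4.5 nm in 1 s, over a 50 µm × 50 µm area.

That figure is a fit uncertainty, and later work has shown that actual errors are larger. Madigawa *et al.* [3] obtained similar fit uncertainties but found device offsets of $(-40\pm58)$ nm and $(-39\pm85)$ nm, tracing much of the mean offset to mark localization. Copeland *et al.* [4] calibrated scale and distortion against traceable arrays. They reached about 1 nm on a standard at room temperature and found larger residual errors in a cryogenic microscope. Buchinger *et al.* [5] reported an imaging accuracy of $(9.1\pm2.5)$ nm with periodic marks and image correction. A recent automated system matches the illumination wavelength to the QD emission to limit chromatic error [6]. In all of these approaches, whatever error survives the correction is static, and a longer exposure does not reduce it.

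Here we remove this floor by moving the sample. Several ingredients are well established. Reversal is a standard method of dimensional metrology [7], and 0°/180° measurements are used to remove tool-induced shift in overlay metrology [8]. Shifted and rotated views of a grid underlie stage self-calibration [9]. Astrometry uses dithering and telescope roll to suppress static errors [10,11], and the random ball test averages over random placements [12]. Our sum of two uniform random variables is borrowed from dithered quantization [13].

The difficulty in emitter positioning is that the reference marks are themselves seen through imperfect optics, with errors different from those of the emitter. We give one schedule, shared by all emitters on a chip, under which both sets of errors cancel. We also prove a finite-exposure error bound and a lower bound matching its leading term. To our knowledge, no earlier emitter positioning method has such a guarantee.

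## II. Measurement Scheme and Positioning Results

### A. Why a half-turn is needed

We call the optical paths that image the emitter and the marks the two *channels*. They may be offset from one another, for example by lateral color. Equal wavelengths do not exclude an offset, because emitted and reflected light fill the pupil differently.

**Proposition 1.** *Suppose that the emitter channel may be displaced by either $+h$ or $-h$ relative to the channel in which the marks and calibration standards are seen. If the sample orientation is fixed, every estimator has a worst-case RMS distance from the true position of at least $|h|$. This holds for any exposure and any sequence of translations.*

A half-turn about the field center removes this offset but is not sufficient. If the error at position $v$ is an odd function $b(v)$, as for barrel distortion, an emitter at $x$ acquires the error $-b(-x)=b(x)$ in the reversed view as well. We therefore combine the turn with translations.

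### B. Setup and assumptions

We consider the microscope of Ref. [2] with a rotator added on top of the translation stage. The four crosses are replaced by small disks at the points of a square lattice $P\mathbb Z^2$. Lengths are expressed in the coordinates of this lattice.

Let $x$ be the position of an emitter and $x_0$ a preliminary estimate from a separate image, and put $d=x-x_0$. A frame is specified by an orientation $s=\pm1$ and a commanded translation $c$. A sample point $r$ has the nominal laboratory position $sr+c$ and the actual position $\Phi(sr+c)$. The unknown affine map $\Phi(v)=Av+\delta$ describes stage error, yaw and thermal contraction.

Any localization algorithm may be applied to the frames, including the Gaussian maximum likelihood fit of Ref. [2]. We call its output a *reading* and make three assumptions. All variances refer to one Cartesian coordinate.

**(A1)** An emitter at laboratory position $v$ gives the reading $v+b(v)+\xi$. The bounded function $b$ is the same in both orientations. The noise $\xi$ has zero mean and variance at most $\sigma_q^2$.

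**(A2)** A mark $m$ whose lattice site is at $v$ gives the reading $v+\beta(v)+\zeta_{m,s}(v)+\eta$. The bounded function $\beta$ is the same for all marks and both orientations. The noise $\eta$ has zero mean and variance at most $\sigma_m^2$. The term $\zeta_{m,s}$ describes fixed fabrication defects. These are independent between marks, with zero mean and variance at most $\sigma_f^2$ over the fabrication ensemble.

**(A3)** The maps $\Phi$ are bounded, independent between frames and identically distributed, with a law that does not depend on $s$ or $c$. The defects are independent of the sample motion. Given the motion and the defects, all noise terms are independent and have the means and variance bounds above.

The functions $b$ and $\beta$ are otherwise arbitrary. They need not be small, smooth or related to each other, and $b$ may differ from one emitter to the next. They include distortion, field-dependent aberrations, uneven illumination, pixel response and the use of an incorrect fitting function.

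Assumptions (A1) and (A2) express a symmetry of the sample. At each wavelength, an isolated dipole $\mu$ in a planar stack enters the expected pixel counts only through the matrix $\langle\mu\mu^\dagger\rangle$. A half-turn sends $(\mu_x,\mu_y,\mu_z)$ to $(-\mu_x,-\mu_y,\mu_z)$. It leaves this matrix unchanged for any in-plane polarization, and hence for the heavy-hole transitions of QDs grown on (001) substrates. Such an emitter, placed at $v$, is the same light source in both orientations. The mark lattice is likewise unchanged by a half-turn about any of its sites.

### C. Protocol

Choose an integer $L\ge2$, set $\ell=LP$, and define the window $\Omega=[-\ell/2,\ell/2)^2$ and the cell $C=[-P/2,P/2)^2$. The field of view must contain $\Omega+C$, with a margin for $d$, stage error and the spot size.

1. In each orientation, record frames at independent, uniformly random translations $c$, visited in any order. Give each frame an independent random label $V$, uniform on $C$.

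2. For a given emitter, let $u=sx_0+c$ be its nominal position, and keep the frames with $u-V\in\Omega$. The scanned region must include every translation for which $u\in\Omega+C$.

3. In each kept frame, exactly $L^2$ marks have nominal positions in $\Omega$. Write these as $v_j=\phi+p_j$, where $\phi$ is their centroid and the $p_j$ form a fixed, centered $L\times L$ grid. From the mark readings $y_j$ and the emitter reading $q$, compute

$$X=x_0+s\Big(q-\sum_j a_jy_j\Big),\qquad a_j=\frac1{L^2}\left[1+\frac{(u-\phi)\cdot p_j}{R^2}\right],\tag{1}$$

where $R^2=P^2(L^2-1)/12$.

4. Average $X$ over the $n_+$ and $n_-$ kept frames of the two orientations, and report $\hat x=(\bar X_++\bar X_-)/2$.

Equation (1) is the usual single-image measurement: it compares the emitter with a least-squares affine fit to the marks. Only step 1 involves the apparatus, so all emitters share the same frames and one turn serves the whole chip.

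### D. Error bounds

The systematic error of a single frame is

$$g=(A-I)d+s\Big[b\big(\Phi(u+sd)\big)-\sum_ja_j\,\beta\big(\Phi(v_j)\big)\Big].\tag{2}$$

Fix a Cartesian coordinate $i$. Let $B^2$ be the variance of $g_i$ over the kept frames, taking the larger value of the two orientations. Thus $B$ measures how much the error of the conventional method varies across the field. A constant offset between the channels does not contribute to it.

Let $W$ be the peak-to-valley range of $b_i$. We condition on $n_\pm\ge1$ and define

$$\frac1K=\frac14\Big(\frac1{n_+}+\frac1{n_-}\Big),\qquad \Gamma^2=\frac{3(L^2+1)}{L^2-1}.$$

When $n_+=n_-$, $K$ is the total number of kept frames. Expectations include the average over fabrication defects.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) The bias satisfies*

$$|\mathbb E\hat x_i-x_i|\le b_0:=\|\mathbb EA-I\|\,|d|+\frac{W}{\ell}\big(|d_1|+|d_2|\big).\tag{3}$$

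*In particular, it does not depend on $\beta$, and it is exactly zero for every $b$ and $\beta$ when $x_0=x$.*

*(b) The mean-square error is at most*

$$S^2=\frac{\sigma_q^2+B^2+\Gamma^2\sigma_m^2/L^2}{K}+\frac{\Gamma^2\sigma_f^2}{L^2}+b_0^2.\tag{4}$$

*(c) Suppose that each $\Phi$ is replaced by an affine map $\Phi'$ that differs from it by at most $\rho$ throughout the field. The difference may depend arbitrarily on $s$, $c$ and time, but not on the reading noise or the defects. If $b_i$ and $\beta_i$ have Lipschitz constant $\varepsilon$, the RMS error is at most $S+\Delta$, where*

$$\Delta=(1+\Gamma)\,\varepsilon\rho+2\rho|d|/\ell .\tag{5}$$

Since $W/\ell$ and $\|\mathbb EA-I\|$ are of order $10^{-3}$, Eq. (3) reduces the error of the preliminary estimate several hundredfold. Random stage errors cause no further bias. Systematic stage errors enter only through the products in Eq. (5).

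The leading term of Eq. (4) cannot be improved for this class of instruments, even with perfect marks and a perfect stage.

**Theorem 2.** *Let $K$ distinct settings $(s_k,c_k)$ be chosen from a bounded range, independently of the emitter position, and let $\Phi$ be the identity. Let the emitter noise be Gaussian with covariance $\sigma_q^2I$, and let $x$ be known to lie in a square of side $H$. For every estimator, the supremum of the mean-square error in one coordinate, over $x$ and over all $b$ whose components have mean square at most $B^2$ across the field, is at least*

$$\left[\frac{K}{\sigma_q^2+B^2}+\frac{4\pi^2}{H^2}\right]^{-1}.\tag{6}$$

The worst case in Theorem 2 is a rapidly varying $b$. Smooth errors can be reduced beforehand by a calibration such as that of Ref. [4]. Applying a fixed correction to the readings simply redefines $b$ and $\beta$, so Theorem 1 still holds, even if the calibration is wrong.

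### E. Comparison with earlier work

We evaluate the bound for $P=5$ µm and $L=10$, so that $\ell=50$ µm as in Ref. [2] and $\Gamma^2=3.06$. The inputs are as follows.

- **Emitter noise.** In 1 s, Ref. [2] obtained QD uncertainties of 2 nm on average and 0.81 nm for the best tabulated QD. We use 5 ms frames and assume that variance is inversely proportional to exposure. For the average QD this gives $\sigma_q=2\sqrt{200}\approx28$ nm. The scaling requires negligible read noise.
- **Optical error.** We take $B=10$ nm, comparable to the accuracy of Ref. [5], with $W=100$ nm and $\varepsilon=10$ nm/µm.
- **Marks.** We take $\sigma_m=10$ nm, or roughly $10^3$ photons per mark per frame, and $\sigma_f=2$ nm, the placement scatter quoted in Ref. [4].
- **Stage.** We take $\rho=10$ nm, $\|\mathbb EA-I\|=10^{-3}$ and $|d|=25$ nm. These are design specifications. Feedback on the lattice image is a natural way to meet them, since that image is the same in both orientations.

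**Table I.** Error budget per coordinate, in nm, from Eqs. (3)–(5).

| Contribution | 1 s ($K=200$) | 16 s ($K=3200$) |
|---|---|---|
| Emitter noise, average QD | 2.00 | 0.50 |
| Optical error, $B/\sqrt K$ | 0.71 | 0.18 |
| Mark noise | 0.12 | 0.03 |
| Mark defects | 0.35 | 0.35 |
| Preliminary estimate, $b_0$ | 0.10 | 0.10 |
| Quadrature sum, $S$ | 2.16 | 0.64 |
| Systematic stage error, $\Delta$ | 0.29 | 0.29 |
| **RMS bound $S+\Delta$, average QD** | **2.44** | **0.93** |
| **RMS bound $S+\Delta$, best QD** | **1.43** | **0.74** |

If short frames doubled the emitter variance, the 1 s bound for the average QD would be about 3.2 nm. A stationary measurement with the same optics would have an RMS error across the field of about 10 nm or more at any exposure.

**Table II.** Comparison of positioning methods.

| | Liu *et al.* [2] | Calibrated imaging [4,5] | This work |
|---|---|---|---|
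| Field-dependent error | Not in quoted value | Residual is static | Falls as $K^{-1/2}$ |
| Unknown channel offset | Remains | Remains | Cancels |
| Distortion map | None | Required | Optional |
| Quoted value | 4.5 nm, fit only | 9.1 nm [5] | <2.5 nm (1 s), <1 nm (16 s) |
| Basis | Experiment | Experiment | Proof under stated assumptions |

The method has costs. For a chip much larger than the field, the exposure per unit area in the 1 s case equals that of Ref. [2], but stage motion is not counted. Image-guided navigation currently takes seconds per move [6], so a fast scanner would be needed to preserve throughput. Emitters close to a mark are also lost; a 1.5 µm exclusion radius removes 28% of the area.

Some errors lie outside the model and are not in Table I:

- **Asymmetries that turn with the sample.** Examples are marks that are all lopsided in the same direction, a tilted dipole, light from a close neighbor, and sample tilt.
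- **Changes in the optics between orientations.** Examples are a systematic focus difference and drift of one channel relative to the other.
- **Lithography and strain.** Non-affine deformation of the lattice and the overlay error of the subsequent device exposure remain.

## III. Analysis Methods

### A. The fixed-orientation floor

To prove Proposition 1, compare an emitter at $x$ with channel offset $+h$ to an emitter at $x+2h$ with offset $-h$. At every translation they produce the same image statistics, and the marks and standards also look the same. Any estimate $\hat x$ therefore has the same distribution in both cases. The mean of the two risks is

$$\tfrac12\mathbb E|\hat x-x|^2+\tfrac12\mathbb E|\hat x-x-2h|^2=\mathbb E|\hat x-x-h|^2+|h|^2,$$

so at least one of them is $|h|^2$ or more. ∎

### B. Distribution of the kept frames

Put $U=u-V$. The change of variables $(c,V)\mapsto(U,V)$ has unit Jacobian. In a kept frame, $U$ and $V$ are therefore independent and uniform on $\Omega$ and $C$. The law of $u=U+V$ is thus the same in both orientations.

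The joint law of $u$ and the mark positions does depend on the orientation, because the lattice around the emitter is reversed. The following lemma shows that the part of it that matters does not.

**Lemma.** *For every $x_0$ and either $s$, the centroid $\phi$ is uniform on $C$, and $\mathbb E[u\mid\phi]=0$.*

*Proof.* In both orientations the nominal mark positions form the set $c+P\mathbb Z^2$. Along each axis, the first of the $L$ positions in the window lies in $[-\ell/2,-\ell/2+P)$, and the centroid lies $(L-1)P/2$ beyond it. Hence $\phi\in C$ and

$$\phi\equiv U+V+\kappa\pmod{P\mathbb Z^2},$$

where $\kappa$ is a constant determined by $s$, $x_0$ and $L$.

Given $U$, the variable $V$ covers one full cell uniformly, so $\phi$ is uniform on $C$. Thus $\phi$ is independent of $U$. Given $V$, the variable $U$ covers $L^2$ full cells uniformly, so $\phi$ is also independent of $V$. It follows that $\mathbb E[u\mid\phi]=\mathbb EU+\mathbb EV=0$. ∎

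The label $V$ is needed for the last step. Without it, $\mathbb E[u\mid\phi]$ would be a sawtooth function whose phase depends on $sx_0$.

The grid satisfies $\sum_jp_j=0$ and $\sum_jp_jp_j^{\mathsf T}=L^2R^2I$. Equation (1) then gives

$$\sum_ja_j=1,\qquad\sum_ja_jv_j=u,\qquad\sum_ja_j^2=\frac1{L^2}\Big(1+\frac{|u-\phi|^2}{R^2}\Big).\tag{7}$$

By the lemma, $\mathbb E[u\cdot\phi]=0$. Therefore

$$\mathbb E|u-\phi|^2=\mathbb E|U|^2+\mathbb E|V|^2+\mathbb E|\phi|^2=\frac{(L^2+2)P^2}{6},$$

and

$$\mathbb E\sum_ja_j^2=\frac1{L^2}\Big(1+\frac{2(L^2+2)}{L^2-1}\Big)=\frac{\Gamma^2}{L^2}.\tag{8}$$

### C. Proof of Theorem 1

The emitter is at $\Phi(u+sd)=\Phi(u)+sAd$. Since $\Phi$ is affine, Eq. (7) gives $\sum_ja_j\Phi(v_j)=\Phi(u)$. Substituting the readings into Eq. (1) yields the exact decomposition

$$X-x=g+Z+N,\qquad Z=-s\sum_ja_j\zeta_j,\qquad N=s\Big(\xi-\sum_ja_j\eta_j\Big).\tag{9}$$

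Here $g$ is given by Eq. (2), and $\zeta_j$ and $\eta_j$ belong to the $j$th mark used in the frame. Given the sample motion, $Z$ has zero mean. Given the motion and the defects, $N$ has zero mean.

**Bias.** Define $\tilde b(v)=\mathbb E\,b(\Phi(v))$ and $\tilde\beta(v)=\mathbb E\,\beta(\Phi(v))$, averaging over $\Phi$ alone. By (A3), these functions are the same in both orientations.

Given $\phi$, the positions $v_j$ are fixed and the weights $a_j$ are affine in $u$. The lemma therefore gives

$$M:=\mathbb E\sum_ja_j\tilde\beta(v_j)=\frac1{L^2P^2}\sum_j\int_C\Big(1-\frac{\phi\cdot p_j}{R^2}\Big)\tilde\beta(\phi+p_j)\,d^2\phi .\tag{10}$$

The right side contains neither $s$ nor $x_0$. In orientation $s$ we have

$$\mathbb Eg=(\mathbb EA-I)d+s\big[\mathbb E\tilde b(u+sd)-M\big].$$

The two orientations have equal weight in $\hat x$, so $M$ cancels:

$$\mathbb E\hat x-x=(\mathbb EA-I)d+\tfrac12\big[\mathbb E\tilde b(u+d)-\mathbb E\tilde b(u-d)\big].\tag{11}$$

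Given $V$, the points $u+d$ and $u-d$ are uniform on two squares of side $\ell$, displaced by $2d$. The fraction of either square lying outside the other is at most $2(|d_1|+|d_2|)/\ell$. The range of $\tilde b_i$ is at most $W$. The $i$th component of the bracket in Eq. (11) is therefore at most $2W(|d_1|+|d_2|)/\ell$ in magnitude, which proves (a).

**Mean-square error.** We work in coordinate $i$ and omit the index. Let $\bar g$, $\bar Z$ and $\bar N$ be the averages formed as in step 4, with weight $1/(2n_s)$ for each frame. The conditional means noted after Eq. (9) make all cross terms vanish, so

$$\mathbb E(\hat x-x)^2=\mathbb E\bar g^2+\mathbb E\bar Z^2+\mathbb E\bar N^2.$$

The values of $g$ are independent between frames, and the squared weights sum to $1/K$. Hence $\mathbb E\bar g^2\le b_0^2+B^2/K$.

The noise terms are uncorrelated between frames. In one frame, the conditional variance of $N$ is at most $\sigma_q^2+\sigma_m^2\sum_ja_j^2$. Equation (8) then gives

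$$\mathbb E\bar N^2\le\frac{\sigma_q^2+\Gamma^2\sigma_m^2/L^2}{K}.$$

Within one frame the defects belong to distinct marks and are independent, so $\mathbb EZ^2\le\Gamma^2\sigma_f^2/L^2$. The same marks recur in different frames, so we make no use of independence between frames here. Since $\bar Z$ is a convex combination of the $Z$, Jensen's inequality gives the same bound for $\mathbb E\bar Z^2$. Adding the three bounds proves (b).

**Systematic stage errors.** Equation (9) holds with $\Phi'$ in place of $\Phi$. The bounds on $\bar Z$ and $\bar N$ are unchanged and the cross terms still vanish, because the weights depend only on nominal positions.

Let $A'$ be the linear part of $\Phi'$. Evaluating $\Phi'-\Phi$ at opposite points of the circle of radius $\ell/2$ gives $\|A'-A\|\le2\rho/\ell$. The new systematic error $g'$ thus obeys

$$|g'-g|\le\varepsilon\rho\Big(1+\sum_j|a_j|\Big)+\frac{2\rho|d|}{\ell}.$$

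By the Cauchy–Schwarz inequality and Eq. (8),

$$\mathbb E\Big(\sum_j|a_j|\Big)^2\le L^2\,\mathbb E\sum_ja_j^2=\Gamma^2.$$

Minkowski's inequality now shows that the RMS value of $\bar g'-\bar g$ is at most $\Delta$. The total RMS error is therefore at most $S+\Delta$, which proves (c). ∎

Under (A1)–(A3), the values of $X$ on a given chip are independent and identically distributed within each orientation. If $\hat\sigma_\pm^2$ are their sample variances and $n_\pm\ge2$, then

$$\frac14\Big(\frac{\hat\sigma_+^2}{n_+}+\frac{\hat\sigma_-^2}{n_-}\Big)$$

is an unbiased estimate of the variance of $\hat x$ on that chip. Unlike a fit uncertainty, it includes the randomized optical error. An experimenter therefore does not need to know $B$.

### D. Proof of Theorem 2

Center the square at the origin. Draw the coordinates of $x$ independently from the density $(2/H)\cos^2(\pi t/H)$ on $|t|\le H/2$, whose Fisher information is $4\pi^2/H^2$. We may clip any estimator to the square, which cannot increase its error and bounds the squared error by $H^2$.

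Fix $B'<B$ and divide the accessible region into small squares of side $\gamma$. Let $b$ be constant on each, with independent Gaussian components of zero mean and variance $B'^2$. As $\gamma\to0$, the mean square of each component across the field tends to $B'^2$ in probability. Thus $b$ is admissible with probability tending to one.

For distinct settings, the $K$ points $s_kx+c_k$ are distinct except at finitely many values of $x$. The probability that two of them share a small square therefore tends to zero. When none do, the quantities $s_k(q_k-c_k)$ are independent Gaussian vectors with mean $x$ and covariance $(\sigma_q^2+B'^2)I$. The joint law of $x$, the settings and the readings consequently converges in total variation to that of this Gaussian location model.

The van Trees inequality [14] states that the Bayes mean-square error is at least the reciprocal of the sum of the mean Fisher information of the data and the Fisher information of the prior. In the Gaussian model it gives Eq. (6) with $B'$ in place of $B$. Since the loss is bounded, the two events of vanishing probability do not affect the limit. The worst-case error over admissible $b$ and $x$ is therefore at least this value. Letting $B'\to B$ completes the proof. ∎

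## IV. Conclusions

A lattice of marks, random translations and one half-turn convert the static errors of a photoluminescence microscope into noise. For samples with twofold symmetry, the cancellation holds for arbitrary and different error fields in the emitter and mark channels. The leading mean-square error, $(\sigma_q^2+B^2)/K$, is optimal in the worst case, while a measurement at fixed orientation cannot remove an unknown channel offset.

For the parameters considered, the RMS error is below 2.5 nm at the exposure of Ref. [2] and below 1 nm at 16 s, with optical systematic errors included. These values are smaller than both the fit uncertainty of Ref. [2] and the imaging accuracy of Ref. [5], but they remain to be demonstrated. A direct test would be to locate the same QDs before and after deliberately introducing coma or a chromatic offset. The positions should agree within the calculated uncertainties.

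## References

1. L. Sapienza, M. Davanço, A. Badolato, and K. Srinivasan, Nat. Commun. **6**, 7833 (2015).
2. J. Liu *et al.*, "Cryogenic photoluminescence imaging system for nanoscale positioning of single quantum emitters," Rev. Sci. Instrum. **88**, 023116 (2017); arXiv:1612.07412.
3. A. A. Madigawa *et al.*, "Assessing the alignment accuracy of state-of-the-art deterministic fabrication methods for single quantum dot devices," arXiv:2309.14795.
4. C. R. Copeland *et al.*, "Traceable localization enables accurate integration of quantum emitters and photonic structures with high yield," Optica Quantum **2**, 72 (2024); arXiv:2106.10221.
5. Q. Buchinger *et al.*, "Deterministic quantum dot cavity placement using hyperspectral imaging with high spatial accuracy and precision," Nano Convergence **12** (2025).
6. W. Eshbaugh *et al.*, "Automated vector-scanning spectroscopy for large-scale characterization of single quantum emitters," arXiv:2606.28624.
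7. C. J. Evans, R. J. Hocken, and W. T. Estler, CIRP Ann. **45**, 617 (1996).
8. A. Starikov *et al.*, Opt. Eng. **31**, 1298 (1992).
9. M. R. Raugh, Precis. Eng. **7**, 3 (1985).
10. J. Anderson and I. R. King, Publ. Astron. Soc. Pac. **112**, 1360 (2000).
11. O. Guyon *et al.*, "High precision astrometry with a diffractive pupil telescope," arXiv:1304.0370.
12. R. E. Parks, C. J. Evans, and L. Shao, "Calibration of interferometer transmission spheres," in *Optical Fabrication and Testing*, OSA Technical Digest (1998).
13. R. M. Gray and T. G. Stockham, IEEE Trans. Inf. Theory **39**, 805 (1993).
14. R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
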